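\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[hcentering,vcentering,hscale=0.7,vscale=0.8]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ddd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[On the energy levels of two vortices]{On the energy levels of two vortices\\ in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

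\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Fejoz and Wang on the global structure of the $2$-vortex problem in a smooth bounded planar domain. Its main assertion is that, for intensities of the same sign, the ends of each energy level are almost filled with invariant tori, which keep all solutions away from the boundary. We obtain these tori without averaging or normal forms. When the angle of the pair is used as time, an end becomes a periodically forced system with one degree of freedom, and the classical invariant curve theorem applies directly to an iterate of its period map.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The motion of point vortices in a planar perfect fluid is governed by a Hamiltonian system, which goes back to Helmholtz, Kirchhoff and Routh and, for multiply connected domains, to Lin~\cite{Lin}; see~\cite[Chap.~15]{Flucher} for background. In the whole plane, conservation laws prevent vortices of the same sign from colliding. In a bounded domain, energy alone does not suffice, since the divergence due to a collision may be offset by the divergence due to the wall. Solutions are global for almost every initial condition~\cite{Donati} and, in the disc and the half-plane, for all initial conditions if the intensities are positive~\cite{DGI}. For two vortices in a general domain, the question was recently settled by Fejoz and Wang~\cite{FW}. The purpose of this article is to give a simpler proof of their global theorem.

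Let $D\subset\C$ be a bounded domain whose boundary consists of $m$ disjoint $C^\infty$ Jordan curves. Denote by $g(z,\zeta)=-\log|z-\zeta|+h(z,\zeta)$ a hydrodynamic Green function of $D$ (see section~\ref{sec:green}) and by $r(z)=h(z,z)$ the associated Robin function. The phase space of two vortices of non-zero intensities $\gamma_1,\gamma_2$ is $C_2(D)=\{(z_1,z_2)\in D^2,\ z_1\neq z_2\}$, and their equations of motion are $\iota_{X_H}\omega=\ddd H$, where
\[
  H=\gamma_1\gamma_2\,g(z_1,z_2)+\tfrac12\gamma_1^2\,r(z_1)+\tfrac12\gamma_2^2\,r(z_2),
  \qquad
  \omega=\frac1{2i}\sum_{j=1,2}\gamma_j\,\ddd\bar z_j\wedge\ddd z_j .
\]
Put
\[
  \Sigma_E=H^{-1}(E),\qquad \Gamma=\gamma_1+\gamma_2,\qquad \kappa=\frac{\Gamma^2}{2\gamma_1\gamma_2}.
\]

\begin{maintheorem}[Global structure; Fejoz--Wang~\cite{FW}]
  \label{thm:A}
  \leavevmode
  \begin{enumerate}
  \item Suppose $\gamma_1\gamma_2<0$. All energy levels are compact. The complex tangencies of a regular level make it a closed, Stein fillable and tight contact $3$-manifold. For almost every $E$ in the range of $H$, there is a periodic orbit in $\Sigma_E$.
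  \item Suppose $\gamma_1\gamma_2>0$, and let $E\in\R$. Then $\Sigma_E$ is non-compact and has exactly $m$ ends, each diffeomorphic to $\T^2\times(0,1)$. They correspond to the components of $\partial D$, and along an end both vortices tend to one and the same point of that component. Every end contains invariant tori, each of which separates $\Sigma_E$, and whose relative measure tends to $1$ at the end. Every solution is defined for all time and remains in a compact subset of $C_2(D)$.
  \end{enumerate}
\end{maintheorem}

The measure may be the Liouville measure, the Euclidean volume of $\Sigma_E$, or the Lebesgue measure in the coordinates of proposition~\ref{prop:ends}. The tori are smooth and Lagrangian, and carry quasi-periodic motions (remark~\ref{rem:qp}). The other results of~\cite{FW}, in particular those on interior collisions and on high energies, are not considered here.

\medskip\noindent\textbf{The choice of time.} The difficulty lies in the invariant tori. Far out in an end, the vortices form a tight pair at a distance $y\ll1$ from the wall, and the pair spins about $y^{1-2\kappa}$ times during one lap along it. In~\cite{FW}, the return map is taken after one lap. The effect of the perturbation is then amplified by the number of spins, and has to be removed beforehand. This requires action--angle variables adapted to $r$, a Taylor analysis of the interaction, weighted norms, a normal form of high order, new action--angle variables for its truncation, and a renormalization of the twist.

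We use the angle $\theta=\arg(z_1-z_2)$ as time instead. The Hamiltonian of the centre of vorticity is then a constant multiple of $|z_1-z_2|^2$, and it equals $y^{2\kappa}(b+o(1))$ for some constant $b>0$. The perturbation thus carries the same small factor as the twist. After a rescaling, the $N$-th iterate of the period map converges to a fixed integrable twist map, and its invariant curves are automatically invariant under the period map itself. None of the steps listed above is needed. Completeness, for which \cite{FW} has a separate differential inequality, comes as a consequence.

\medskip\noindent\textbf{Earlier ideas.} From~\cite{FW} we keep the centre of vorticity as a coordinate, the measurement of the separation in units of the distance to the wall, the exponent $\kappa$, the rescaling of shells, and the study of $g$ by conformal mapping and reflection. The section $\{\theta=0\}$ also appears there, near interior collisions and at high energy. Tight pairs were used by Khanin~\cite{Khanin} to construct quasi-periodic vortex motions in the plane. Taking an angle as time is the classical isoenergetic reduction~\cite[\S45]{Arnold}, familiar in boundedness problems for oscillators~\cite{Levi}. Proposition~\ref{prop:tori} is a form of Moser's small twist theorem~\cite{Moser,Shang}. We derive it from the ordinary twist theorem by iteration, an elementary device for which we claim no novelty. The plurisubharmonicity of $-H$ is due to Flucher and Gustafsson (see~\cite{FW,Gustafsson}).

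No statement of~\cite{FW} is used. Besides the boundary regularity of harmonic functions and conformal maps, we rely on three general theorems, all of which are also needed there: the invariant curve theorem, the tightness of Stein fillable contact structures, and the almost existence theorem for periodic orbits.

\medskip\noindent\textbf{Notations.} Smooth means $C^\infty$, up to the boundary when there is one. We write $d(z)=\dist(z,\partial D)$ and $\T=\R/2\pi\Z$. The relation $a\asymp b$ means that $a/b$ lies between two positive constants. Constants may depend on $D$, $g$, $\gamma_1$, $\gamma_2$ and $E$.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:green} gathers what we need about the Green function, and section~\ref{sec:opposite} proves the first item of theorem~\ref{thm:A}. For the second item, section~\ref{sec:ends} describes the ends and section~\ref{sec:tori} constructs the tori.

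\section{The Green function of a domain}
\label{sec:green}

We use the following defining properties of $g$. It is symmetric, and $h$ is harmonic in each variable. For every $\zeta\in D$, the function $g(\cdot,\zeta)$ is constant on each component of $\partial D$, and its flux through that component does not depend on $\zeta$.

Let $g_0$ be the Dirichlet Green function with the same pole, and let $w_1,\dots,w_m\in C^\infty(\bar D)$ be the harmonic measures of the boundary components. The function $(g-g_0)(\cdot,\zeta)$ is harmonic in $D$ and locally constant on $\partial D$, so it is a linear combination of the $w_j$. By symmetry, there are constants $c_{jl}$ such that
\begin{equation}
  \label{eq:decomp}
  g(z,\zeta)=g_0(z,\zeta)+\sum_{j,l}c_{jl}\,w_j(z)\,w_l(\zeta).
\end{equation}
The maximum principle gives $0<g_0\leq\log(\diam D/|z-\zeta|)$, whence
\begin{equation}
  \label{eq:bounds}
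  -C\leq g(z,\zeta)\leq C-\log|z-\zeta| .
\end{equation}
Moreover $h$ is smooth on $\bar D\times D$, because $h(\cdot,\zeta)$ solves a Dirichlet problem whose data are smooth on $\partial D\times D$.

\begin{lemma}[Behaviour at the boundary]
  \label{lem:boundary}
  Let $\Lambda$ be a component of $\partial D$. There are a compact collar $\UU$ of $\Lambda$ in $\bar D$, a diffeomorphism $f:\UU\to\{a\leq|w|\leq1\}$, holomorphic inside and sending $\Lambda$ to the unit circle, and a function $k\in C^\infty(\UU\times\UU)$, constant on $\Lambda\times\Lambda$, such that, with $p=1-|f|^2$,
  \begin{equation}
    \label{eq:boundary}
    g(z,\zeta)=\frac12\log\Bigl(1+\frac{p(z)\,p(\zeta)}{|f(z)-f(\zeta)|^2}\Bigr)+k(z,\zeta),
    \qquad
    r(z)=\log\frac{p(z)}{|f'(z)|}+k(z,z).
  \end{equation}
  In particular $r=\log d+O(1)$ on $D$.
\end{lemma}

\begin{proof}
  Let $\Omega$ be the component of the Riemann sphere minus $\Lambda$ which contains $D$, and let $f$ map $\Omega$ conformally onto the unit disc. By the Kellogg--Warschawski theorem~\cite[\S3.3]{Pommerenke}, $f$ is smooth up to $\Lambda$, where $f'\neq0$. Choose $a<1$ such that $\UU=\{a\leq|f|\leq1\}$ does not meet the compact set $\Omega\setminus D$. The Green function of $\Omega$ is
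  \[
    G(z,\zeta)=\log\Biggl|\frac{1-f(z)\overline{f(\zeta)}}{f(z)-f(\zeta)}\Biggr|
    =\frac12\log\Bigl(1+\frac{p(z)\,p(\zeta)}{|f(z)-f(\zeta)|^2}\Bigr).
  \]
  For $\zeta\in\UU\cap D$, the function $(G-g_0)(\cdot,\zeta)$ is harmonic in $D$, vanishes on $\Lambda$, and equals $G(\cdot,\zeta)$ on the rest of $\partial D$. By the maximum principle it is bounded, uniformly in $\zeta$. Now read the symmetric function $G-g_0$ in the coordinate $f$, and extend it by odd reflection in each variable. We get a bounded, separately harmonic function on $\{a<|w|<1/a\}^2$, which is smooth by Poisson's formula applied in both variables.

  After increasing $a$ slightly, $G-g_0$ is therefore smooth on $\UU\times\UU$ and zero on $\Lambda\times\Lambda$. By~\eqref{eq:decomp}, $k=g-G$ has the required properties. The formula for $r$ follows by letting $\zeta\to z$. Finally, $p$ vanishes on $\Lambda$ with inward normal derivative $2|f'|$, so that $p\asymp d$ on $\UU$.
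\end{proof}

The computation in the next proof is the classical one behind the reproducing property of the reduced Bergman kernel.

\begin{lemma}[Flucher--Gustafsson]
  \label{lem:psh}
  The function $-H$ is strictly plurisubharmonic on $C_2(D)$.
\end{lemma}

\begin{proof}
  Up to a pluriharmonic term, $H$ equals $\frac12\sum_{j,l}\gamma_j\gamma_l\,h(z_j,z_l)$. Let $v\in\C^2\setminus\{0\}$ and $a_j=\gamma_jv_j$. As $h$ is symmetric and separately harmonic, the Levi form of $H$ at $(z_1,z_2)$ in the direction $v$ is
  \[
    \sum_ja_j\,\Phi(z_j),\qquad\text{where}\qquad
    \Phi=\partial_zU,\quad U(z)=\sum_l\bar a_l\,\partial_{\bar\zeta}h(z,z_l).
  \]
  Since $U$ is harmonic, $\Phi$ is holomorphic. We have $U=V-\frac12\bar R$, with
  \[
    V(z)=\sum_l\bar a_l\,\partial_{\bar\zeta}g(z,z_l),\qquad R(z)=\sum_l\frac{a_l}{z-z_l}.
  \]
  On each boundary component $\Lambda$, the function $V$ is constant and has zero flux. Hence $\oint_\Lambda\Phi\,\ddd z=\frac12\oint_\Lambda(\ddd V+i\,{*\ddd V})=0$.

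  Let $\phi\in C^\infty(\bar D)$ be holomorphic, with $\oint_\Lambda\phi\,\ddd z=0$ for every $\Lambda$. The formulas of Stokes and Cauchy give
  \[
    \int_D\phi\,\bar\Phi=\frac1{2i}\oint_{\partial D}\bar U\phi\,\ddd z
    =-\frac1{4i}\oint_{\partial D}R\,\phi\,\ddd z=-\frac\pi2\sum_ja_j\,\phi(z_j).
  \]
  Taking $\phi=\Phi$, we see that the Levi form equals $-\frac2\pi\int_D|\Phi|^2$. Taking for $\phi$ a polynomial with $\phi(z_j)=\bar a_j$, we see that $\Phi\not\equiv0$.
\end{proof}

\section{The opposite-sign problem}
\label{sec:opposite}

\begin{proof}[Proof of theorem~\ref{thm:A}(1)]
  Let $\gamma_1\gamma_2<0$. By~\eqref{eq:bounds} and lemma~\ref{lem:boundary},
  \[
    H\leq C+\tfrac12\gamma_1^2\log d(z_1)+\tfrac12\gamma_2^2\log d(z_2).
  \]
  So, on $\{H\geq E\}$, both vortices stay in a compact subset of $D$. There $H=|\gamma_1\gamma_2|\log|z_1-z_2|+O(1)$, so $|z_1-z_2|$ is bounded away from $0$ as well. Thus $\{H\geq E\}$ and $\Sigma_E$ are compact.

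  If $\Sigma_E$ is regular, then $\{H\geq E\}$ is a compact complex surface with boundary, and its boundary is the regular maximal level of the strictly plurisubharmonic function $-H$. It is therefore a Stein domain, and it fills the contact structure $T\Sigma_E\cap i\,T\Sigma_E$. Stein fillable contact $3$-manifolds are tight, by the theorem of Eliashberg and Gromov~\cite{Eliashberg,Gromov}.

  The almost existence theorem of Hofer--Zehnder and Struwe (\cite{Struwe}, \cite[\S4.2]{HZ}) states that, if a smooth function on an open subset of the standard $\R^{2n}$ has a non-empty compact regular level, then almost every nearby level carries a periodic orbit. It applies here because a real linear change of variables makes $\omega$ standard. Sard's theorem completes the proof.
\end{proof}

\section{Near quadruple collisions}
\label{sec:ends}

From now on $\gamma_1\gamma_2>0$. Changing both signs only reverses time, so we assume $\gamma_1,\gamma_2>0$. We fix $E\in\R$ and put
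\[
  \beta=\kappa-1=\frac{\gamma_1^2+\gamma_2^2}{2\gamma_1\gamma_2}\geq1,\qquad
  Z=\frac{\gamma_1z_1+\gamma_2z_2}{\Gamma},\qquad u=z_1-z_2 .
\]

Let $\Lambda$ be a boundary component, of length $L$. Parametrize it by arc length, as $c(x)$ with $x\in\T_L=\R/L\Z$, so that $D$ lies on the left, and let $\varkappa(x)$ be its curvature. Near $\Lambda$, write $Z=c(x)+i\,c'(x)\,d$ with $d=d(Z)$. The area form of the $Z$-plane is $(1-\varkappa d)\,\ddd x\wedge\ddd d$, that is, $\ddd x\wedge\ddd y$ with
\[
  y=d-\tfrac12\varkappa(x)\,d^2 .
\]
We use $(x,y)$ as coordinates for $Z$, and we set $u=y\,\xi$ and $\xi=\sigma e^{i\theta}$, so that
\begin{equation}
  \label{eq:chart}
  z_1=Z(x,y)+\frac{\gamma_2}\Gamma\,y\,\xi,\qquad z_2=Z(x,y)-\frac{\gamma_1}\Gamma\,y\,\xi .
\end{equation}
For small $y_0$ and $\sigma_0$, this is a chart of $C_2(D)$, defined for $0<y<y_0$ and $0<\sigma<\sigma_0$. The charts of different boundary components are disjoint. Substituting $z_1=Z+\gamma_2u/\Gamma$ and $z_2=Z-\gamma_1u/\Gamma$ into $\omega$ yields
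\begin{equation}
  \label{eq:omega}
  \omega=\Gamma\,(\ddd x\wedge\ddd y+\ddd K\wedge\ddd\theta),\qquad K=\frac{|u|^2}{4\kappa}.
\end{equation}

\begin{lemma}[The Hamiltonian in the chart]
  \label{lem:chart}
  For $y_0$ and $\sigma_0$ small enough,
  \[
    \frac H{\gamma_1\gamma_2}=-\log|\xi|+\beta\log y+F(x,y,\xi),
  \]
  where $F$ is smooth on $\T_L\times[0,y_0]\times\{|\xi|\leq\sigma_0\}$ and $F(x,0,0)$ does not depend on $x$.
\end{lemma}

\begin{proof}
  The segment $[z_2,z_1]$ lies in the collar $\UU$ of lemma~\ref{lem:boundary}. The functions $p(z_j)$ are smooth in $(x,y,\xi)$ and vanish for $y=0$. Hence
  \[
    p(z_j)=y\,p_j,\qquad f(z_1)-f(z_2)=y\,\xi\,Q,\qquad Q=\int_0^1f'(z_2+t\,y\,\xi)\,\ddd t,
  \]
  with $p_1$, $p_2$ and $Q$ smooth. At $y=\xi=0$ we have $p_j=2|f'(c(x))|$ and $Q=f'(c(x))$, so these functions do not vanish for small $y$ and $\xi$. By~\eqref{eq:boundary},
  \begin{align*}
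    g(z_1,z_2)+\log|\xi|&=\tfrac12\log\bigl(|\xi|^2+p_1p_2/|Q|^2\bigr)+k(z_1,z_2),\\
    r(z_j)-\log y&=\log\bigl(p_j/|f'(z_j)|\bigr)+k(z_j,z_j).
  \end{align*}
  The right-hand sides are smooth, and at $y=\xi=0$ they all equal the constant $\log2+k|_{\Lambda\times\Lambda}$.
\end{proof}

\begin{proposition}[The ends]
  \label{prop:ends}
  For $y_0$ small enough, the part of $\Sigma_E$ in the chart~\eqref{eq:chart} is a graph over $(x,y,\theta)\in\T_L\times(0,y_0)\times\T$, on which $\ddd H\neq0$. Its equation is $K=y^{2\kappa}B(x,y,\theta)$, where $B$ is smooth and, for some constant $b>0$ and all $i,j\geq0$,
  \begin{equation}
    \label{eq:symbol}
    \partial_x^i\,(y\,\partial_y)^j\,(B-b)\longrightarrow0\quad\text{as }y\to0,\ \text{uniformly in }(x,\theta).
  \end{equation}
  For every $s\in(0,y_0)$, removing from $\Sigma_E$ the parts $\{y<s\}$ of these $m$ graphs leaves a compact set $M_s$.
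\end{proposition}

\begin{proof}
  \emph{The graph.} By lemma~\ref{lem:chart}, the equation $H=E$ reads
  \[
    \sigma\exp\Bigl(\frac E{\gamma_1\gamma_2}-F(x,y,\sigma e^{i\theta})\Bigr)=t,\qquad t=y^\beta .
  \]
  Take $\sigma_0$ so small that $|\sigma\,\partial_\sigma F|\leq\frac12$; in particular $\partial_\sigma H\neq0$. The left-hand side is smooth in $(x,y,\theta,\sigma)$ up to $y=0$ and $\sigma=0$, vanishes at $\sigma=0$, and has a positive $\sigma$-derivative. Regarding $t\geq0$ as an independent small variable, we can thus solve uniquely for $\sigma=t\,A(x,y,\theta,t)$, where $A$ is smooth and positive up to $y=0$ and $t=0$. Moreover $A(x,0,\theta,0)$ is a constant, because $F(x,0,0)$ is.

  Since $|u|=y\sigma$, we get $K=y^{2\kappa}B$ with $B=A(x,y,\theta,y^\beta)^2/4\kappa$. So $B-b$ is the value at $t=y^\beta$ of a smooth function of $(x,y,\theta,t)$ which vanishes for $y=t=0$. The class of such functions is preserved by $\partial_x$ and by $y\,\partial_y+\beta t\,\partial_t$. This proves~\eqref{eq:symbol}.

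  \emph{Compactness.} The set $M_s$ is closed in $C_2(D)$. If it is not compact, it contains a sequence which converges in $\bar D^2$ to a point outside $C_2(D)$. The limit is not an interior collision, where $H\to+\infty$. So one vortex tends to a component $\Lambda$ of $\partial D$. As $r=\log d+O(1)$ and $H=E$, this forces $g(z_1,z_2)\to+\infty$. By~\eqref{eq:bounds}, $u\to0$. Then~\eqref{eq:boundary} gives
  \[
    |u|^2\asymp|f(z_1)-f(z_2)|^2=o\bigl(d(z_1)\,d(z_2)\bigr).
  \]
  Since $d(z_2)\leq d(z_1)+|u|$, it follows that $|u|=o(d(z_1))$. Hence $y\to0$ and $\xi\to0$, and the sequence eventually enters one of the removed parts, a contradiction.
\end{proof}

As $s\to0$, the compact sets $M_s$ exhaust $\Sigma_E$. The complement of $M_s$ has $m$ components, diffeomorphic to $\T^2\times(0,1)$, in which both vortices tend to $c(x)\in\partial D$ as $y\to0$. This proves the assertions of theorem~\ref{thm:A}(2) about non-compactness and ends.

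On an end, $X_H$ does not vanish and spans the kernel of the restriction of $\omega$. By~\eqref{eq:omega}, in the coordinates $(x,y,\theta)$ this kernel is spanned by $\partial_\theta+(\partial_yK)\,\partial_x-(\partial_xK)\,\partial_y$. Up to a change of time, the vortex flow on the end is therefore
\begin{equation}
  \label{eq:reduced}
  \frac{\ddd x}{\ddd\theta}=\partial_yK,\qquad\frac{\ddd y}{\ddd\theta}=-\partial_xK,\qquad K=y^{2\kappa}B(x,y,\theta).
\end{equation}

\section{Invariant tori}
\label{sec:tori}

Let $\A=\T_L\times[\frac12,4]$, with coordinates $(x,Y)$. A smooth embedding $T:\A\to\T_L\times\R$ is \emph{exact symplectic} if the form $T^*(Y\ddd x)-Y\ddd x$ is exact. We use Moser's invariant curve theorem~\cite{Moser}, with the measure estimate of Lazutkin and P\"oschel~\cite{Lazutkin,Poschel}; see~\cite{Shang} for P\"oschel's theorem in the setting of maps.

\begin{theorem}[Invariant curve theorem]
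  \label{thm:kam}
  Let $T_0(x,Y)=(x+\alpha(Y),Y)$, where $\alpha$ is real analytic and $\alpha'\neq0$ on $[\frac12,4]$. Let $T_N$ be exact symplectic embeddings which converge to $T_0$ in $C^\infty(\A)$. Then, for $N$ large, there is a compact set $\KK_N\subset\A$ with the following properties. It is a union of smooth $T_N$-invariant graphs over $x$, of slope at most $1$ in absolute value. On each of them, $T_N$ is smoothly conjugate to a Diophantine rotation. The area of $\A\setminus\KK_N$ tends to $0$.
\end{theorem}

\begin{proposition}[Tori in an end]
  \label{prop:tori}
  Under~\eqref{eq:symbol}, the system~\eqref{eq:reduced} has smooth invariant tori of the form $y=\upsilon(x,\theta)$, with $\max\upsilon$ arbitrarily small. For the measure $\ddd x\,\ddd y\,\ddd\theta$, the proportion of the shell $\{s\leq y\leq2s\}$ which they cover tends to $1$ as $s\to0$.
\end{proposition}

\begin{proof}
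  \emph{Rescaling.} For a large integer $N$, put
  \[
    \lambda_N=N^{-1/(2\kappa-1)},\qquad y=\lambda_NY,\qquad\theta=N\tau .
  \]
  In the variables $(x,Y)$ and the time $\tau$, the system~\eqref{eq:reduced} has the Hamiltonian
  \[
    \frac N{\lambda_N}\,K=Y^{2\kappa}\,B(x,\lambda_NY,N\tau),
  \]
  which has period $2\pi/N$ in $\tau$. By~\eqref{eq:symbol}, it converges to $b\,Y^{2\kappa}$ on $\T_L\times[\frac14,5]$, with all its derivatives with respect to $(x,Y)$, uniformly in $\tau$. Let $\varphi_N^\tau$ be its flow from time $0$ to time $\tau$. The variational equations of this flow involve no derivative with respect to $\tau$. By Gronwall's lemma, $\varphi_N^\tau$ is therefore defined on $\A$ for $0\leq\tau\leq4\pi$ and $N$ large, and it converges to the flow of $b\,Y^{2\kappa}$ in $C^\infty(\A)$, uniformly in $\tau$.

  Set $P_N=\varphi_N^{2\pi/N}$ and $T_N=\varphi_N^{2\pi}=(P_N)^N$. These maps are exact symplectic, since they come from a Hamiltonian flow, and they commute. Moreover
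  \[
    T_N\longrightarrow\bigl(x+4\pi\kappa b\,Y^{2\kappa-1},\,Y\bigr)\quad\text{in }C^\infty(\A).
  \]
  As $2\kappa-1>0$, theorem~\ref{thm:kam} applies and provides the sets $\KK_N$.

  \emph{From $T_N$ to $P_N$.} Let $\mathcal C$ be one of the curves of $\KK_N$. For $0\leq\tau\leq2\pi/N$, the maps $\varphi_N^\tau$ tend uniformly to the identity in $C^1(\A)$. So, for $N$ large independently of $\mathcal C$, all the curves $\varphi_N^\tau(\mathcal C)$ are graphs over $x$. By exactness, $Y\ddd x$ has the same integral along $\mathcal C$ and along $P_N(\mathcal C)$, so these two graphs meet. Choose $e\in\mathcal C$ with $P_N(e)\in\mathcal C$. Then
  \[
    P_N(T_N^n\,e)=T_N^n(P_N\,e)\in\mathcal C\qquad(n\geq0).
  \]
  The points $T_N^n\,e$ are dense in $\mathcal C$. Hence $P_N(\mathcal C)\subset\mathcal C$, and equality holds because both are graphs. The curves $\varphi_N^\tau(\mathcal C)$, placed at $\theta=N\tau\in[0,2\pi]$, thus close up into a smooth invariant torus $y=\upsilon(x,\theta)$, with $\upsilon\leq5\lambda_N$.

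  \emph{Measure.} For $N$ large and $0\leq\tau\leq2\pi/N$, the set $\varphi_N^\tau(\A)$ contains $\T_L\times[1,3]$. In the slice $\theta=N\tau$, the part of $\T_L\times[1,3]$ missed by the tori is then contained in $\varphi_N^\tau(\A\setminus\KK_N)$, which has the same area as $\A\setminus\KK_N$. So the tori cover a proportion $1-o(1)$ of $\{\lambda_N\leq y\leq3\lambda_N\}$. Since $\lambda_{N+1}/\lambda_N\to1$, for every small $s$ there is $N$ with $\lambda_N\leq s\leq\frac32\lambda_N$, and the shell $\{s\leq y\leq2s\}$ makes up at least half of that region.
\end{proof}

\begin{proof}[End of proof of theorem~\ref{thm:A}]
  Proposition~\ref{prop:tori} provides invariant tori of $X_H$ in each end. Consider a measure on the end whose density with respect to $\ddd x\,\ddd y\,\ddd\theta$ is $\asymp y^n$, for some $n\geq0$. This density varies by a bounded factor on each shell $\{s\leq y\leq2s\}$. Summing over dyadic shells, we find that the relative measure of the tori in $\{y<s\}$ tends to $1$ as $s\to0$. This covers the Lebesgue measure ($n=0$) and the Euclidean volume, whose density is $\asymp|u|\asymp y^\kappa$. It also covers the Liouville measure, whose density is $\Gamma^2/|\partial_KH|\asymp K\asymp y^{2\kappa}$, by~\eqref{eq:omega} and lemma~\ref{lem:chart}.

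  The part $\{y<\upsilon(x,\theta)\}$ of an end is open in $\Sigma_E$, and its frontier is the torus $\{y=\upsilon\}$. So this torus separates $\Sigma_E$ and, being invariant, is crossed by no solution. Given an initial condition, it belongs to some $M_s$; in each end, choose a torus contained in $\{y<s\}$. The solution never passes below these $m$ tori. It therefore remains in the compact set $M_{s'}$, where $s'>0$ is the least value of $y$ on them. In particular it is defined for all time.
\end{proof}

\begin{remark}[Motion on the tori]
  \label{rem:qp}
  The tori are Lagrangian, being surfaces in $\Sigma_E$ which are tangent to $X_H$. In a coordinate of $\mathcal C$ in which $T_N$ is a Diophantine rotation, $P_N$ commutes with this rotation, so it is a rotation too. Its rotation number is Diophantine, since $(P_N)^N=T_N$. The physical return time to $\mathcal C$ is a smooth function, hence cohomologous to a constant over $P_N$. The vortex flow on each torus is thus smoothly conjugate to a linear quasi-periodic flow.
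\end{remark}

\end{document}
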